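\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Species tree estimation under the coalescent: a short proof of the trade-off between number of loci and sequence length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel and Roch proved that, under the multispecies coalescent, the number of genes of length $k$ required to detect a branch of length $f$ is of order $1/[f^2\sqrt{k}]$. We give a short, elementary proof of both directions. The lower bound comes from the Cauchy--Schwarz inequality and the binomial theorem. The upper bound comes from the first two moments of an exponential statistic. The constants are explicit, and the argument covers every $k\geq 1$ and $0<f\leq 1$, where the answer is of order $\max\{1/f,\,1/[f^2\sqrt{k}]\}$.
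\end{abstract}

\section{Introduction}

The {\bf sparse signal detection problem} asks how many independent samples it takes to tell a distribution $\P_0$ from a mixture
$$
\Q=(1-\sigma)\,\P_0+\sigma\,\P_1
$$
when the weight $\sigma$ is small. See e.g.~\cite{Ing97,DJ04,CW14}. Mossel and Roch~\cite{MR17} observed that detecting a short branch of a species tree is a problem of this kind, and they determined its sample complexity. The purpose of this paper is to give a simpler proof of their result. We first recall the setting.

\paragraph{Species tree estimation}
A species tree records the order and the times of the divergences among a group of species. It is inferred from $m$ genes, each a sequence of $k$ sites, which are modeled in two stages. Each gene first receives its own independent genealogy from the multispecies coalescent~\cite{RY03}. Its sites then evolve independently along that genealogy under the Jukes--Cantor model~\cite{JC69}. A {\em distance-based method} retains, for each gene and each pair of species, only the number $\theta$ of sites where the two sequences differ. See~\cite{SS03} for background.

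The difficulty of the problem is governed by the length $f$ of the shortest branch. Order $f^{-1}$ genes are enough when $k$ is at least of order $f^{-2}\log f^{-1}$, by a method based on the minimum distance across genes~\cite{MR10}. Order $f^{-2}$ genes are enough for any $k$, by a method based on the mean distance~\cite{DNR15}. The range in between was settled in~\cite{MR17}. The upper bound was later extended beyond the molecular clock, up to logarithmic factors, in~\cite{DMNR17}, which relies on~\cite{MR17} for optimality. We are not aware of an earlier proof of the lower bound other than the original one.

\paragraph{Our results}
As in~\cite{MR17}, consider two species and set all mutation rates to $1$. Write $\P_0$ for the law of $\theta$ for one gene when the species diverged at time $1$ before the present, and $\Q$ for its law when they diverged at time $1-f$. With $m$ genes, the smallest possible sum of the two error probabilities of a test is $1-\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\TV}$. Throughout, $k\geq 1$ and $0<f\leq 1$ are arbitrary, and
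$$
M=\max\left\{\frac1f,\ \frac{1}{f^2\sqrt{k}}\right\}.
$$

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\delta\in(0,1)$ and $c=e^{-6}\log(1+\delta^2)$. If $m\leq cM$, then
$$
\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\TV}\leq\delta.
$$
\end{theorem}

\begin{theorem}[Matching upper bound]\label{thm:upper}
Let $\delta\in(0,1)$ and $c'=4\cdot 10^6/\delta$. If $m\geq c'M$, then
$$
\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\TV}\geq 1-\delta,
$$
and an efficient test has error probabilities summing to at most $\delta$.
\end{theorem}

Theorems 1 and 2 of~\cite{MR17} are the case $k=f^{-2+2\kappa}$ with $0<\kappa<1$ and $f\to0$, in which $M=1/[f^2\sqrt{k}]$. We have not optimized the constants.

\paragraph{Proof sketch}
Given the genealogy, $\theta$ is binomial with some success probability $X$. Under $\P_0$, $X$ lies above a value $p_0$. Under $\Q$, a fraction of about $f$ of the genes have $X$ just below $p_0$. With $k$ sites one can only resolve $X$ to within $1/\sqrt{k}$, and $\P_0$ puts mass of order $1/\sqrt{k}$ that close to $p_0$. This picture, including the mixture representation, is due to~\cite{MR17}.

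The lower bound in~\cite{MR17} is obtained by estimating the likelihood ratio at each value of $\theta$. The Hellinger sum is cut into five ranges, most of which are refined dyadically, and the estimates take three lemmas and eleven claims. We avoid pointwise estimates altogether by working with the hidden variable $X$. In the denominator of the $\chi^2$-divergence we keep only the part of $\P_0$ where $X$ is near $p_0$. Convexity then reduces the problem to two binomial distributions, for which the sum over $\theta$ has a closed form. The tools are classical: the $\chi^2$ method for testing lower bounds (e.g.~\cite{IS03}) and the joint convexity of divergences (e.g.~\cite{Csi67}).

The upper bound in~\cite{MR17} counts the genes with $\theta$ below a threshold. Its analysis uses the Berry--Esseen theorem and a tail estimate from the lower bound. We instead average $(1-\lambda)^\theta$ over the genes, with $\lambda=1/(2\sqrt{k})$. The conditional moments of this ``soft minimum'' are again given by the binomial theorem. Since it depends only on $k$, it also yields the agnostic test with no further work. Exponential averages of distances have been used in phylogenetics for a different purpose in~\cite{Roc11}, and their interpolation between mean-based and minimum-based methods, as the mutation rate varies, is noted in~\cite{AYBG25}.

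\paragraph{Organization.}
Section~\ref{section:definitions} describes the model. Sections~\ref{section:lower} and~\ref{section:upper} prove Theorems~\ref{thm:lower} and~\ref{thm:upper}, independently of each other. Each ends with a short subsection treating three species, which is not needed for the theorems. No result of~\cite{MR17} is assumed.

\section{Further definitions}\label{section:definitions}

\paragraph{Some coalescent theory}
In the multispecies coalescent, one lineage starts from each species and is followed backwards in time. Any two lineages that are in the same ancestral population merge at rate $1$. On the resulting gene tree, each site has a uniform state in $\{\mathtt{A},\mathtt{C},\mathtt{G},\mathtt{T}\}$ at the root. Along an edge of length $t$, the state is resampled uniformly with probability $1-e^{-t}$.

If two species diverged at time $\tau$, their lineages therefore merge at time $\tau+Z$, where $Z$ is exponential with mean $1$. Given $Z$,
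$$
\theta\sim\Bin(k,X),\qquad\text{where } X=p(\tau+Z)\text{ and } p(t)=\tfrac34(1-e^{-2t}).
$$
Taking $\tau=1$ gives $\P_0$ and taking $\tau=1-f$ gives $\Q$. We also speak of the law of the hidden variable $X$ under these distributions. Put $p_0=p(1)\in(\frac12,\frac34)$. The next lemma is the mixture representation of~\cite{MR17}, with explicit bounds.

\begin{lemma}[Mixture]\label{lemma:mixture}
We have $\Q=(1-\sigma)\P_0+\sigma\P_1$, where $f/2\leq\sigma\leq f$ and $\P_1$ is also a mixture of laws $\Bin(k,X)$. Moreover:
\begin{enumerate}
\item Under $\P_1$, $\ p_0-3f/4\leq X\leq p_0$.
\item Under $\P_0$, $\ X\leq 3/4$ and $p_0+V/10\leq X\leq p_0+V/4$, where $V=1-e^{-Z}$ is uniform on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioned on $Z>f$, the time $1-f+Z$ has the law of $1+Z$. So the decomposition holds with $\sigma=1-e^{-f}\in[f/2,f]$ and with $\P_1$ equal to $\Q$ conditioned on $Z\leq f$. Under $\P_1$ we have $p(1-f)\leq X\leq p_0$, and $p(1-f)\geq(1-f)p_0$ because $p$ is concave and $p(0)=0$. Under $\P_0$ we have $X-p_0=\frac34e^{-2}\,V(2-V)$, and $\frac1{10}\leq\frac34e^{-2}\leq\frac18$.
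\end{proof}

\section{Lower bound}\label{section:lower}

We use the $\chi^2$-divergence
$$
\chi^2(\Q\,\|\,\P_0)=\sum_{j}\frac{(\Q(j)-\P_0(j))^2}{\P_0(j)}=\sum_{j}\frac{\Q(j)^2}{\P_0(j)}-1 .
$$
By Cauchy--Schwarz, the first sum is at least $4\|\P_0-\Q\|_{\TV}^2$. The second sum is multiplicative over product measures. Together these facts give the standard bound
\begin{equation}\label{eq:tensor}
4\,\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\TV}^2\leq\left(1+\chi^2(\Q\,\|\,\P_0)\right)^m-1 .
\end{equation}
It is thus enough to consider a single gene.

\begin{proposition}\label{prop:chi}
If $k\leq f^{-2}$, then $\chi^2(\Q\,\|\,\P_0)\leq e^6f^2\sqrt{k}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $k\leq f^{-2}$, then $mf^2\sqrt{k}\leq c$, so by Proposition~\ref{prop:chi} the right side of~\eqref{eq:tensor} is at most $\exp(e^6c)-1=\delta^2$. If $k>f^{-2}$, then $mf\leq c$, and the total variation distance is at most $m\|\P_0-\Q\|_{\TV}\leq m\sigma\leq c\leq\delta$.
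\end{proof}

\subsection{Proof of Proposition~\ref{prop:chi}}

\begin{proof}
Let $h=1/\sqrt{k}\in[f,1]$ and $b_j(x)=\binom kj x^j(1-x)^{k-j}$. Let $X_1$ have the law of $X$ under $\P_1$. Independently, let $X_0$ have the law of $X$ under $\P_0$ conditioned on $V\leq h$, an event of probability $h$. Then
$$
\P_1(j)=\E\,b_j(X_1)\qquad\text{and}\qquad \P_0(j)\geq h\,\E\,b_j(X_0).
$$
By Cauchy--Schwarz, $(\E\,b_j(X_1))^2\leq \E[b_j(X_1)^2/b_j(X_0)]\cdot\E\,b_j(X_0)$. Summing over $j$ and using the binomial theorem,
\begin{align}
\sum_{j=0}^k\frac{\P_1(j)^2}{\P_0(j)}
\leq\frac1h\,\E\sum_{j=0}^k\frac{b_j(X_1)^2}{b_j(X_0)}
&=\frac1h\,\E\left[\left(\frac{X_1^2}{X_0}+\frac{(1-X_1)^2}{1-X_0}\right)^{k}\right]\nonumber\\
&=\frac1h\,\E\left[\left(1+\frac{(X_0-X_1)^2}{X_0(1-X_0)}\right)^{k}\right].\label{eq:key}
\end{align}
By Lemma~\ref{lemma:mixture}, $|X_0-X_1|\leq h/4+3f/4\leq h$, and $X_0(1-X_0)\geq 3/16$ since $X_0\in[\frac12,\frac34]$. Hence~\eqref{eq:key} is at most $h^{-1}(1+6h^2)^k\leq e^6\sqrt{k}$. Finally, $\Q-\P_0=\sigma(\P_1-\P_0)$, so
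\[
\chi^2(\Q\,\|\,\P_0)=\sigma^2\chi^2(\P_1\,\|\,\P_0)\leq e^6f^2\sqrt{k}.\qedhere
\]
\end{proof}

\begin{remark}[The abstract setting]
Proposition 1 of~\cite{MR17} is stated for more general laws of $X$, with $\sigma=O(f)$. Under $\P_1$, $X$ is within $O(f)$ of a constant $p_0\in(0,1)$. Under $\P_0$, among other conditions, $X$ has density at least $\rho>0$ on a fixed interval $(p_0,\bar p)$ with $\bar p<1$. The proof above covers this case: condition on $p_0<X<p_0+(\bar p-p_0)h$, which has probability at least $\rho(\bar p-p_0)h$. Then $|X_0-X_1|=O(h)$ and $X_0(1-X_0)\geq p_0(1-\bar p)$, so $\chi^2(\Q\,\|\,\P_0)=O(f^2\sqrt{k})$. The squared Hellinger distance $\sum_j(\sqrt{\Q(j)}-\sqrt{\P_0(j)})^2$ considered there is at most $\chi^2(\Q\,\|\,\P_0)$, term by term.
\end{remark}

\subsection{Beyond distance-based methods}\label{section:beyond}

The same argument applies to methods that see the sequences themselves. Let $S_{12|3}$ be the three-species tree in which $1$ and $2$ diverged at time $1-f$ and the root is at time $1$. Define $S_{13|2}$ and $S_{23|1}$ likewise.

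\begin{proposition}
For each $\delta\in(0,1)$ there is $c''>0$ such that, if $m\leq c''M$, then any method that chooses among these three trees from the full sequence data is correct with probability at most $1/3+\delta$ on at least one of them.
\end{proposition}

\begin{proof}
In this proof, $\Q$ and $\P_0$ denote the laws of the three sequences of one gene under $S_{12|3}$ and under the star tree, in which all three species diverged at time $1$. Again $\Q=(1-\sigma)\P_0+\sigma\P_1$. Under $\P_1$, the gene tree $T_1$ joins $1$ and $2$ at a time $s_1\in[1-f,1]$ and has its root at $1+Z$, with $Z$ an independent exponential of mean $1$.

Suppose $k\leq f^{-2}$ and let $h=1/\sqrt{k}$. Under $\P_0$, with probability $(1-e^{-3h})/3\geq h/4$, the first merger joins $1$ and $2$ at a time $s_0\in[1,1+h]$. Let $T_0$ be the gene tree conditioned on this event. We may place its root at $s_0+Z$, with the same $Z$ as in $T_1$. The lengths of the four corresponding edges of $T_0$ and $T_1$ then differ by at most $2h$, $2h$, $h$ and $h$.

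Let $\pi_i$ be the law of the three leaf states at one site, given $T_i$. Coupling the mutations edge by edge gives $\|\pi_0-\pi_1\|_{\TV}\leq 6h$. Each pendant edge of $T_0$ has length at least $1$, so $\pi_0\geq((1-e^{-1})/4)^3\geq 8^{-3}$ everywhere. Thus $\chi^2(\pi_1\,\|\,\pi_0)\leq Ch^2$ with $C=8^3\cdot12^2$. The Cauchy--Schwarz step in~\eqref{eq:key}, with $\pi_i^{\otimes k}$ in place of $\Bin(k,X_i)$, gives
$$
\chi^2(\Q\,\|\,\P_0)\leq\frac{4\sigma^2}{h}\,\E\left[\left(1+\chi^2(\pi_1\,\|\,\pi_0)\right)^k\right]\leq 4e^Cf^2\sqrt{k}.
$$
The proof of Theorem~\ref{thm:lower} now shows, for all $k$ and for $c''$ small enough, that $\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\TV}\leq\delta$. By symmetry the same holds for the other two trees. Under the star tree, one of the three answers is returned with probability at most $1/3$. It is therefore returned with probability at most $1/3+\delta$ when it is correct.
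\end{proof}

\section{Matching upper bound}\label{section:upper}

We return to the two-species laws $\P_0$ and $\Q$ of $\theta$.

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $\lambda=1/(2\sqrt{k})$ and give each gene the score
$$
G=\frac{(1-\lambda)^\theta}{(1-\lambda p_0)^k}.
$$
The binomial theorem gives $\E[s^\theta\,|\,X]=(1-X+sX)^k$. Hence
\begin{align*}
\E[G\,|\,X]&=\left(\frac{1-\lambda X}{1-\lambda p_0}\right)^k=:g(X),\\
\E[G^2\,|\,X]&=g(X)^2\left(1+\frac{\lambda^2X(1-X)}{(1-\lambda X)^2}\right)^k\leq g(X)^2(1+\lambda^2)^k\leq 2g(X)^2,
\end{align*}
where we used $X(1-X)\leq\frac14\leq(1-\lambda X)^2$. For $x\geq p_0$ we have $g(x)\leq e^{-k\lambda(x-p_0)}\leq1$. In particular,
\begin{equation}\label{eq:variance}
\mathrm{Var}[G]\leq 2\,\E[G]\quad\text{whenever $X\geq p_0$ almost surely.}
\end{equation}
By Lemma~\ref{lemma:mixture}, the mean $w$ of $G$ under $\P_0$ satisfies
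\begin{equation}\label{eq:w}
w\leq\int_0^1e^{-\sqrt{k}\,v/20}\,dv\leq\min\left\{\frac{20}{\sqrt{k}},\ 0.98\right\},
\end{equation}
where the second bound holds because the integral is largest at $k=1$.

Under $\P_1$ we have $X\leq p_0$. Raising $X$ to $p_0$ makes $\theta$ stochastically larger, and so makes $G$ stochastically smaller. To bound the lower tail of the scores we may therefore replace $\Q$ by
$$
\Q'=(1-\sigma)\,\P_0+\sigma\,\Bin(k,p_0),
$$
to which~\eqref{eq:variance} applies. Since $g(p_0)=1$, the mean of $G$ under $\Q'$ is $w+\Delta$, where
\begin{equation}\label{eq:gap}
\Delta=\sigma(1-w)\geq f/100.
\end{equation}

Let $\bar G$ be the average score of the $m$ genes. The test decides for $\Q$ on the event $A=\{\bar G\geq w+\Delta/2\}$. By Chebyshev's inequality and~\eqref{eq:variance}--\eqref{eq:gap},
\begin{align*}
\P_0^{\otimes m}[A]+\Q^{\otimes m}[A^c]
&\leq\P_0^{\otimes m}[A]+(\Q')^{\otimes m}[A^c]
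\leq\frac{8w+8(w+\Delta)}{m\Delta^2}\\
&\leq\frac1m\left(\frac{3.2\cdot10^6}{f^2\sqrt{k}}+\frac{800}{f}\right)\leq\delta .
\end{align*}
The test takes $O(m+k^2)$ arithmetic operations, because $G$ has only $k+1$ possible values and $w=\int_0^1g\big(p_0+\frac34e^{-2}v(2-v)\big)\,dv$ is the integral of a polynomial of degree $2k$.
\end{proof}

\subsection{Agnostic version}

Mossel and Roch also give a test that does not require knowing the two hypotheses. It splits the data and estimates a quantile from the first half. With the score above, neither step is needed.

\paragraph{Pairwise distance comparisons}
Suppose we have two samples of size $m\geq c'M$, one from $\P_0$ and one from $\Q$, and must say which is which. For each sample $\theta_1,\ldots,\theta_m$ compute
$$
W=\sum_{i=1}^m\left(1-\frac{1}{2\sqrt{k}}\right)^{\theta_i},
$$
and attribute the larger value to $\Q$. This rule involves neither $f$ nor $p_0$. By the proof above, with probability at least $1-\delta$ the sample from $\P_0$ has $\bar G<w+\Delta/2$ and the sample from $\Q$ has $\bar G\geq w+\Delta/2$. As $W$ is a fixed positive multiple of $\bar G$, the rule is then correct. This is a union bound, so the two samples may depend on each other.

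\paragraph{Triplet reconstruction}
For the three trees of Section~\ref{section:beyond}, compute $W$ for each pair of species and declare the pair with the largest value to be the closest. The distances of the closest pair have law $\Q^{\otimes m}$, and those of each other pair have law $\P_0^{\otimes m}$. So the output is correct with probability at least $1-2\delta$ when $m\geq c'M$.

The same rule applies to any triple with divergence times $\tau'\leq\tau-f$ and $\tau\leq D$, on taking $p_0=p(\tau)$ in the analysis. Indeed, the error bound used only that $\sigma\geq f/2$, that $X\leq p_0$ under $\P_1$, and that $X\geq p_0+V/10$ under $\P_0$. These remain true with $\frac34e^{-2D}$ in place of $\frac1{10}$, which changes only $c'$. A rooted binary tree is determined by its rooted triples~\cite{SS03}. By a union bound over triples, a species tree with $n$ leaves, height at most $D$ and internal branches of length at least $f$ is thus recovered with probability at least $1-\delta$ from $O(M)$ genes, with a constant depending on $n$, $D$ and $\delta$.

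\end{document}
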